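\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\NR}{\mathrm{NR}}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\bAr}{bAr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Spf}{Spf}

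\begin{document}

\title[The formula of Chai and Kappen]{An elementary proof of the Chai--Kappen formula for the base change conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chai and Kappen showed that the base change conductor of an analytic torus over a local field is given by a refined Artin conductor. Their proof rests on the theorem of Chai, Yu and de Shalit that isogenous algebraic tori have equal base change conductors. We give a short direct proof which does not use that theorem and recovers it in positive residue characteristic. Isogeny invariance is deduced from Hilbert's Theorem 90 for power series and from an inequality between the kernel and the cokernel of the Verschiebung. The argument is the same in equal and in mixed characteristic, and it uses no algebraic groups, class field theory or duality.
\end{abstract}

\maketitle
\tableofcontents

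\section{Introduction}

Let $K$ be a complete discretely valued field with perfect residue field of characteristic $p>0$. The base change conductor $c(T)$ of a $K$-torus $T$ records how much the Lie algebra of its N\'eron model grows when one passes to a splitting field. For algebraic tori, Chai, Yu and de Shalit \cite{CY} proved that $c(T)$ is invariant under isogeny and, hence, that
\[
c(T)\,=\,\tfrac12\Ar_K(X^*(T)_\Q)\;,\tag{$*$}
\]
where $\Ar_K$ is the Artin conductor. Chai and Kappen \cite{CK}, continuing \cite{Ch}, extended $(*)$ to analytic tori, whose character modules are Galois lattices over $\Z_p$ instead of $\Z$. To do so, they replaced $\frac12\Ar$ by a finer class function $\bAr$. The purpose of this article is to give an elementary proof of their main result, \cite[Thms.\ 1.1 and 6.1]{CK}:

\begin{thm}\label{main}
Let $T$ be an analytic $K$-torus, split by a finite Galois extension $L/K$. Then
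\[
c(T)\,=\,(\bAr_{L/K}\,|\,\chi_{X^*(T)})_{\Gal(L/K)}\;.
\]
\end{thm}

The difficult part of the theorem is the assertion that $c(T)$ depends only on the isogeny class of $T$. In \cite{CK}, this is imported from \cite{CY}, by realizing analytic tori and their isogenies as direct factors of algebraic ones. The proof in \cite{CY} uses B\'egueri's duality theory in mixed characteristic, and it reaches equal characteristic by approximating local fields and establishing congruences between N\'eron models. Overkamp and Suzuki \cite[\S 5]{OS} later found a proof for algebraic tori without the approximation step. It relies on the dimension formulas of Liu, Lorenzini and Raynaud \cite{LLR} and on Suzuki's duality theory.

We use none of these results. As in \cite{CK}, we work with de Shalit's description of the Lie algebra by means of curves, which defines $c(T)=c(M)$ in terms of the cocharacter lattice $M$. We may assume that $L/K$ is totally ramified, and we call a lattice \emph{tame} if wild inertia acts trivially on it. Our main observation is that for an exact sequence $0\to M_1\to M_2\to M_3\to0$ of lattices, two easy statements suffice:
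\begin{enumerate}
\item One always has $c(M_2)\geq c(M_1)+c(M_3)$. This is a count of lengths for the Verschiebung on Witt vectors.
\item Equality holds if $M_1$ is tame. This is a form of Hilbert's Theorem 90.
\end{enumerate}
Indeed, if $M\subset M'$ are lattices with simple quotient $S$, then $S$ is the reduction of a tame lattice $N$. The two projections of $X=M'\times_SN$ give
\[
c(M)+c(N)\,\leq\,c(X)\,=\,c(N)+c(M')\;.
\]
So $c$ cannot decrease along an isogeny. Since isogenies exist in both directions, it is constant on isogeny classes.

From there on we follow the plan of \cite[\S 6]{CK}, reducing to tame lattices by Artin's induction theorem. This part becomes shorter because we work with the values of $\bAr$, and we need neither the upper numbering nor the compatibility of $\bAr$ with quotients. Altogether, the proof uses Weierstrass preparation, the basic properties of Witt vectors and of ramification groups, and Artin's theorem.

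Several ingredients have precedents. The vanishing of $H^1(\Gal(L/K),W(\cO_L))$, which underlies (ii), was conjectured and partly proved by Hesselholt \cite{He} and established by Hogadi and Pisolkar \cite{HP1,HP2}; see also \cite{On}. We reprove it in a few lines. The defect of additivity in (i) is expressed through a complex of Lie algebras in \cite[Prop.\ 4.1.1]{CLN}, and \cite[Thm.\ 2.1]{LLR} interprets it, for algebraic groups, as a dimension. This is how additivity for algebraic tori is proved in \cite[\S 2]{OS}. Our Lemma \ref{index} is a substitute for the fact that dimensions are nonnegative, and the modules to which we apply it are those of Cartier's theory of $p$-typical curves. The fiber product $X$ is the one from Schanuel's lemma, and the passage from exact sequences to isogenies is in the spirit of Swan's work \cite{Sw} on Grothendieck groups of lattices.

The article is organized as follows. Section \ref{notation} fixes notation and lists the facts on Witt vectors that we need. Sections \ref{artinsec} and \ref{bccsec} define the two sides of the formula and determine their behavior under induction. Section \ref{isogsec} proves isogeny invariance, and Section \ref{formulasec} completes the proof of Theorem \ref{main}. In Section \ref{applsec} we recover $(*)$ and the formula of \cite{CK} for semiabelian varieties.

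\section{Notation}\label{notation}

We write $\cO_K$, $\kappa$ and $\nu_K$ for the ring of integers, the residue field and the normalized valuation of $K$, and $\ell_K$ for the length of $\cO_K$-modules. Similar notation is used for finite extensions of $K$. The different and the discriminant of a finite separable extension $E/K$ are denoted by $\mathfrak D_{E/K}$ and $\mathfrak d_{E/K}$.

We fix a finite Galois extension $L/K$, with group $\Gamma$ and lower ramification groups $\Gamma_i$. Thus $\Gamma_1$ is a normal $p$-subgroup, and $\Gamma_0/\Gamma_1$ is cyclic of order $n$ prime to $p$. A \emph{lattice} is a $\Z_p[\Gamma]$-module $M$ that is free of finite rank over $\Z_p$. Its character is $\chi_M$, and its dual is $M^\vee$. We call $M$ \emph{tame} if $\Gamma_1$ acts trivially on it. Unadorned tensor products are taken over $\Z_p$ and carry the diagonal action. An analytic torus $T$ split by $L$ is the Galois descent of $M\otimes\hat\G_{m,L}$ for a lattice $M=X_*(T)$, and $X^*(T)=M^\vee$.

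For a finite group $G$, we put $(\phi|\psi)_G=|G|^{-1}\sum_g\phi(g)\psi(g^{-1})$, and $\mathbf u_G$ denotes the regular character minus the trivial one.

Let $\Lambda$ be the multiplicative group $1+t\cO_L[[t]]$. It is a $p$-adically separated $\Z_p[\Gamma]$-module, and the coefficient of $t$ is a surjective $\Z_p[\Gamma]$-linear map
\[
\red:\Lambda\to\cO_L\;.
\]
Let $W=W(\cO_L)$ be the ring of $p$-typical Witt vectors, with Frobenius $F$ and Verschiebung $V$, and let $\sigma$ be the Frobenius automorphism of $W(\kappa)$. We use the following standard facts, cf.\ \cite[\S 17]{Ha}.

\begin{itemize}
\item[(W1)] The group $W$ is $V$-adically complete and separated, and the zeroth coordinate $w_0$ gives an exact sequence
\[
0\to W\xrightarrow{V}W\xrightarrow{w_0}\cO_L\to0\;.
\]
\item[(W2)] There is a ring homomorphism $W(\kappa)\to W(W(\kappa))$ sending $a$ to the vector with ghost components $(a,\sigma a,\sigma^2a,\dots)$. Together with the canonical map $W(\kappa)\to\cO_K$, it makes $W$ a $W(\kappa)[\Gamma]$-module. The map $w_0$ is linear, and $V$ is $\sigma^{-1}$-linear, because $aV(x)=V(F(a)x)$.
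\item[(W3)] The Artin--Hasse series $\mathrm{AH}(t)=\exp(\sum_i t^{p^i}/p^i)\in\Z_{(p)}[[t]]$ gives a $\Gamma$-equivariant isomorphism of groups
\[
\prod_{m\geq1,\;p\nmid m}W\xrightarrow{\sim}\Lambda\;,\qquad
(x_m)_m\mapsto\prod_m\prod_{i\geq0}\mathrm{AH}(x_{m,i}\,t^{mp^i})\;,
\]
under which $\red$ corresponds to $(x_m)_m\mapsto w_0(x_1)$.
\end{itemize}
The isomorphism in (W3) is $\Z_p$-linear, as is any additive map from a $\Z_p$-module to a $p$-adically separated one. We write $\ell$ for the length of $W(\kappa)$-modules. It agrees with $\ell_K$ on $\cO_K$-modules of finite length, and it is preserved by $\sigma^{-1}$-linear bijections.

\section{The refined Artin character}\label{artinsec}

Let $\varpi$ be a uniformizer of $L^{\Gamma_1}$. For $g\in\Gamma_0$, let $\Psi(g)\in W(\kappa_L)^\times$ be the Teichm\"uller lift of the residue class of $g(\varpi)/\varpi$. Then $\Psi$ is a faithful character of $\Gamma_0/\Gamma_1$.

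\begin{defi}[{\cite[\S 3.2]{CK}}]
The refined Artin character is
\[
\bAr_{L/K}=\Ind_{\Gamma_0}^{\Gamma}\Bigl(\frac1n\sum_{r=0}^{n-1}r\Psi^r+\frac12\Ind_{\Gamma_1}^{\Gamma_0}\mathbf u_{\Gamma_1}+\frac12\sum_{i\geq1}\frac{\Ind_{\Gamma_i}^{\Gamma_0}\mathbf u_{\Gamma_i}}{[\Gamma_0:\Gamma_i]}\Bigr)\;.
\]
For a lattice $M$, we set
\[
b_K(M)\,:=\,(\bAr_{L/K}|\chi_{M^\vee})_\Gamma\,=\,\frac1{|\Gamma|}\sum_{g\in\Gamma}\bAr_{L/K}(g)\chi_M(g)\;.
\]
\end{defi}

Let $m_r$ be the multiplicity of $\Psi^{-r}$ in $\chi_M|_{\Gamma_0}$. By Frobenius reciprocity,
\begin{equation}\label{bformula}
b_K(M)=\sum_{r=0}^{n-1}\frac rn\,m_r+\frac12\rk(M/M^{\Gamma_1})+\frac12\sum_{i\geq1}\frac{\rk(M/M^{\Gamma_i})}{[\Gamma_0:\Gamma_i]}\;.
\end{equation}
In particular, $b_K(M)$ is rational, and it does not change if $K$ is replaced by $L^{\Gamma_0}$.

\begin{prop}\label{bind}
Assume that $L/K$ is totally ramified. Let $H\subseteq\Gamma$ be a subgroup with fixed field $E$, and let $N$ be a lattice for $H$. Then
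\[
b_K(\Ind_H^\Gamma N)\,=\,b_E(N)+\tfrac12\nu_K(\mathfrak d_{E/K})\rk N\;.
\]
\end{prop}

\begin{proof}
Let $\pi$ be a uniformizer of $L$, and let $\theta(g)\in W(\kappa)^\times$ be the Teichm\"uller lift of the residue class of $g(\pi)/\pi$. Put
\[
\beta_K(g)=\begin{cases}
(\theta(g)-1)^{-1}&\text{if }g\notin\Gamma_1\,,\\
-\frac12\nu_L(g(\pi)-\pi)&\text{if }g\in\Gamma_1,\ g\neq1\,,\\
\frac12\nu_L(\mathfrak D_{L/K})&\text{if }g=1\,.
\end{cases}
\]
Write $|\Gamma_1|=p^s$. Since $\varpi/\pi^{p^s}$ is a unit, we have $\Psi=\theta^{p^s}=\sigma^s\circ\theta$. We claim that $\bAr_{L/K}=\sigma^s\circ\beta_K$. For $g\notin\Gamma_1$, this is the identity $\frac1n\sum_{r=0}^{n-1}r\zeta^r=(\zeta-1)^{-1}$ for the $n$-th root of unity $\zeta=\Psi(g)\neq1$. For $g\in\Gamma_1$, the definition gives
\[
\bAr_{L/K}(g)=\frac{n-1}2+\frac n2\,\mathbf u_{\Gamma_1}(g)+\frac12\sum_{i\geq1,\;g\in\Gamma_i}\mathbf u_{\Gamma_i}(g)=\frac12\sum_{i\geq0,\;g\in\Gamma_i}\mathbf u_{\Gamma_i}(g)\;.
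\]
If $g\neq1$, the last sum has $\nu_L(g(\pi)-\pi)$ terms, all equal to $-1$. If $g=1$, it is $\sum_{i\geq0}(|\Gamma_i|-1)=\nu_L(\mathfrak D_{L/K})$, by \cite[IV, Prop.\ 4]{SeLF}. This proves the claim.

The number $b_K(M)$ and the values of $\chi_M$ lie in $\Q_p$, so they are fixed by $\sigma$. Hence $b_K(M)=|\Gamma|^{-1}\sum_g\beta_K(g)\chi_M(g)$ for every $M$, and likewise over $E$. Visibly $\beta_K$ and $\beta_E$ agree on $H\setminus\{1\}$. By transitivity of the different,
\[
\beta_K(1)-\beta_E(1)=\tfrac12\nu_L(\mathfrak D_{E/K})=\tfrac12|H|\,\nu_K(\mathfrak d_{E/K})\;.
\]
The proposition follows by Frobenius reciprocity.
\end{proof}

\section{The base change conductor}\label{bccsec}

\subsection{Definition in terms of curves}

The following is the definition with which Theorem \ref{main} is stated and proved in \cite{CK}, cf.\ \cite[\S\S 5.2--5.3]{CK}. It is modeled on de Shalit's appendix to \cite{CY}.

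\begin{defi}\label{cdef}
For a lattice $M$, we set
\[
\Lie_K(M)\,:=\,\operatorname{im}\bigl((M\otimes\Lambda)^\Gamma\xrightarrow{\red}M\otimes\cO_L\bigr)
\]
and
\[
c_K(M)\,:=\,\frac1{|\Gamma_0|}\,\ell_L\Bigl(\frac{M\otimes\cO_L}{\cO_L\cdot\Lie_K(M)}\Bigr)\;.
\]
The base change conductor of an analytic torus $T$ is $c(T):=c_K(X_*(T))$.
\end{defi}

For an intermediate field $E$, we define $\Lie_E$ and $c_E$ in the same way, using $\Gal(L/E)$. Clearly $c_K$ is additive on direct sums.

\begin{lem}\label{lattice}
Let $M$ be a lattice.
\begin{enumerate}
\item $\Lie_K(M)$ is a free $\cO_K$-module, and each of its bases is an $L$-basis of $M\otimes L$. In particular, $c_K(M)$ is finite.
\item If $E=L^{\Gamma_0}$, then $c_K(M)=c_E(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
The substitutions $t\mapsto at$ with $a\in\cO_K$ show that $\Lie_K(M)$ is an $\cO_K$-submodule of $M\otimes\cO_L$; so it is finite and free.

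Let $E/K$ be any Galois subextension, with group $\Delta$. We have $\Lie_K(M)\subseteq\Lie_E(M)$, and $\Tr=\sum_{g\in\Delta}g$ maps $\Lie_E(M)$ into $\Lie_K(M)$, because it commutes with $\red$. Let $(a_i)$ be an $\cO_K$-basis of $\cO_E$, and let $(a_i^*)$ be the dual basis of $E$ for the trace form. Then $\sum_ia_i^*g(a_i)$ is $1$ for $g=1$ and $0$ for all other $g\in\Delta$, so
\[
x=\sum_ia_i^*\Tr(a_ix)\qquad\text{for all }x\in\Lie_E(M)\;.
\]
For $E=L$ we have $\Lie_L(M)=M\otimes\cO_L$, and we see that $\Lie_K(M)$ spans $M\otimes L$ over $L$. It is contained in $(M\otimes L)^\Gamma$, which has $K$-dimension $\rk M$ by Galois descent. This proves (i). For $E=L^{\Gamma_0}$ the $a_i^*$ are integral, so $\Lie_K(M)$ and $\Lie_E(M)$ have the same $\cO_L$-span. This proves (ii).
\end{proof}

Let us extend $\nu_K$ to $L$. By (i), we can compute $c_K(M)$ as the valuation $\nu_K$ of the determinant of a basis of $\Lie_K(M)$, taken with respect to a basis of $M$.

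\subsection{Comparison with formal N\'eron models}

The conductor $c(T)$ can also be defined geometrically, by using in Definition \ref{cdef} the Lie algebra of the formal N\'eron model $T^\NR$ of \cite{Ka} in place of $\Lie_K(M)$. Here $M=X_*(T)$ and $T_L^\NR=M\otimes\hat\G_{m,\cO_L}$. The following observation shows that Theorem \ref{main} covers this definition as well. It is not used in Sections \ref{isogsec} and \ref{formulasec}.

\begin{prop}\label{geom}
The image of $\Lie(T^\NR)$ in $\Lie(T_L^\NR)=M\otimes\cO_L$ is $\Lie_K(M)$.
\end{prop}

\begin{proof}
By definition, $T^\NR$ is smooth, and for every smooth formal $\cO_K$-scheme $\mathfrak Z$ of formally finite type, morphisms $\mathfrak Z\to T^\NR$ correspond bijectively to morphisms from the uniformly rigid generic fiber of $\mathfrak Z$ to $T$. Take $\mathfrak Z=\Spf\cO_K[[t]]$, and call a morphism a \emph{curve} if it sends $t=0$ to the identity. By the mapping property over $K$, Galois descent and the mapping property over $L$, base change identifies the curves in $T^\NR$ with the $\Gamma$-invariant curves in $T_L^\NR$, that is, with $(M\otimes\Lambda)^\Gamma$. The map $\red$ sends a curve to its tangent vector. Since $T^\NR$ is smooth, every element of $\Lie(T^\NR)$ is the tangent vector of a curve.
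\end{proof}

\subsection{Behavior of $c_K$ under induction}

\begin{prop}[cf.\ {\cite[\S 5.5]{CK}}]\label{cind}
In the situation of Proposition \ref{bind},
\[
c_K(\Ind_H^\Gamma N)\,=\,c_E(N)+\tfrac12\nu_K(\mathfrak d_{E/K})\rk N\;.
\]
\end{prop}

\begin{proof}
Write $M=\Ind_H^\Gamma N=\bigoplus_\gamma\gamma N$, where $\gamma$ runs through representatives of $\Gamma/H$. For every $\Z_p[\Gamma]$-module $B$, the map $x\mapsto\sum_\gamma\gamma(x)$ is an isomorphism $(N\otimes B)^H\to(M\otimes B)^\Gamma$, natural in $B$. It therefore identifies $\Lie_E(N)$ with $\Lie_K(M)$ as $\cO_K$-modules. So if $(v_j)$ is an $\cO_E$-basis of $\Lie_E(N)$ and $(a_i)$ is an $\cO_K$-basis of $\cO_E$, then the vectors
\[
v_{ij}=\sum_\gamma\gamma(a_i)\gamma(v_j)
\]
form a basis of $\Lie_K(M)$. The $\cO_L$-span of the $\gamma(v_j)$ has colength $[\Gamma:H]\cdot|H|\,c_E(N)$ in $M\otimes\cO_L$; thus their determinant has valuation $c_E(N)$ under $\nu_K$. The matrix expressing the $v_{ij}$ in terms of the $\gamma(v_j)$ consists of $\rk N$ diagonal blocks $(\gamma(a_i))_{\gamma,i}$, and $\det(\gamma(a_i))^2$ generates $\mathfrak d_{E/K}$.
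\end{proof}

\section{Isogeny invariance}\label{isogsec}

In this section, we assume that $L/K$ is totally ramified, and we drop the subscript $K$ from $\Lie_K$ and $c_K$.

\subsection{Hilbert's Theorem 90 for Witt vectors}

\begin{lem}\label{h90}
If $N$ is a tame lattice, then $H^1(\Gamma,N\otimes W)=0$.
\end{lem}

\begin{proof}
Restriction to $\Gamma_1$ is injective, since $n$ is a unit in $\Z_p$. As a $\Gamma_1$-module, $N\otimes W$ is a sum of copies of $W$, and $W$ is a direct factor of $\Lambda$ by (W3). So it suffices to show that $H^1(\Gamma_1,\Lambda)=0$.

Let $(u_g)$ be a cocycle. Choose $a\in\cO_L$ with $\sum_{h\in\Gamma_1}h(a)\neq0$, and set
\[
f=\sum_{h\in\Gamma_1}u_h\,h(a)\in\cO_L[[t]]\;.
\]
Then $f(0)\neq0$, and $f=u_g\,g(f)$ for all $g\in\Gamma_1$. By the Weierstrass preparation theorem, there is a unique factorization $f=\lambda Qw$ with $\lambda\in\cO_L$, with $Q$ a distinguished polynomial and with $w\in\Lambda$. But $f=g(\lambda)\cdot g(Q)\cdot u_g\,g(w)$ is another such factorization. Hence $u_g=w/g(w)$.
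\end{proof}

\subsection{An inequality for the Verschiebung}

\begin{lem}\label{index}
Let $C$ and $C'$ be $W(\kappa)$-modules, each equipped with a $\sigma^{-1}$-linear endomorphism $V$ for which it is $V$-adically complete and separated. Let $\phi:C\to C'$ be a linear map commuting with $V$, and let $D$ be its cokernel. If $D[V]:=\ker(V|_D)$ and $D/VD$ have finite length, then
\[
\ell(D[V])\,\leq\,\ell(D/VD)\;.
\]
\end{lem}

\begin{proof}
The submodules $D_m=\ker(V^m|_D)$ have finite length, by induction on $m$. Let $D_\infty$ be their union. Since $D_\infty\cap VD=VD_\infty$, the module $D_\infty/VD_\infty$ embeds into $D/VD$. It thus has finite length, and so $D_\infty=D_m+VD_\infty$ for some $m$.

We claim that $D_\infty=D_m$. Let $x_0\in C'$ lift an element of $D_\infty$. We can write inductively $x_i=y_i+Vx_{i+1}$, where $y_i$ lifts an element of $D_m$ and $x_{i+1}$ lifts an element of $D_\infty$. Choose $z_i\in C$ with $V^my_i=\phi(z_i)$. Then $x_0=\sum_iV^iy_i$, and
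\[
V^mx_0=\sum_iV^i\phi(z_i)=\phi\Bigl(\sum_iV^iz_i\Bigr)\;,
\]
which proves the claim.

So $D_\infty$ has finite length, and the kernel and cokernel of $V$ on $D_\infty$ have equal lengths. That is, $\ell(D[V])=\ell(D_\infty/VD_\infty)\leq\ell(D/VD)$.
\end{proof}

\subsection{Behavior of $c$ in exact sequences}

\begin{prop}\label{super}
If $0\to M_1\to M_2\to M_3\to0$ is an exact sequence of lattices, then
\[
c(M_2)\,\geq\,c(M_1)+c(M_3)\;,
\]
with equality if $M_1$ is tame.
\end{prop}

\begin{proof}
The sequence splits over $\Z_p$, so it stays exact after tensoring with $\cO_L$ or $W$. Let $\mathfrak a$ and $\mathfrak b$ be the kernel and the image of $\Lie(M_2)\to\Lie(M_3)$. Since $\Lie(M_1)\subseteq\mathfrak a\subseteq(M_1\otimes L)^\Gamma$, Lemma \ref{lattice} (i) shows that $\mathfrak a$ has rank $\rk M_1$ and, hence, that $\mathfrak b$ has rank $\rk M_3$. Thus $\mathfrak a/\Lie(M_1)$ and $\Lie(M_3)/\mathfrak b$ have finite length. Let us extend a basis of $\mathfrak a$ to one of $\Lie(M_2)$, and a basis of $M_1$ to one of $M_2$. The matrix computing $c(M_2)$ is then block triangular, and its two diagonal blocks give
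\begin{equation}\label{blocks}
c(M_2)=\bigl(c(M_1)-\ell(\mathfrak a/\Lie(M_1))\bigr)+\bigl(c(M_3)+\ell(\Lie(M_3)/\mathfrak b)\bigr)\;.
\end{equation}

For a lattice $M$, put $C(M)=(M\otimes W)^\Gamma$. As $V$ is injective on $M\otimes W$, we have $V^iC(M)=C(M)\cap V^i(M\otimes W)$ for all $i$. Since $C(M)$ is closed in $M\otimes W$, it is therefore $V$-adically complete and separated. By (W3), the image of $w_0:C(M)\to M\otimes\cO_L$ is $\Lie(M)$. Hence
\[
C(M)/VC(M)\,=\,\Lie(M)
\]
as $W(\kappa)$-modules.

Let $I$ and $D$ be the image and the cokernel of $C(M_2)\to C(M_3)$. Then $I=C(M_2)/C(M_1)$, so $I/VI=\Lie(M_2)/\Lie(M_1)$. The snake lemma for $V$ acting on $0\to I\to C(M_3)\to D\to0$ yields an exact sequence
\[
0\to D[V]\to\Lie(M_2)/\Lie(M_1)\to\Lie(M_3)\to D/VD\to0\;,
\]
where the map out of $D[V]$ is $\sigma^{-1}$-linear and the others are linear. It identifies $D[V]$ with $\mathfrak a/\Lie(M_1)$ and $D/VD$ with $\Lie(M_3)/\mathfrak b$. So both have finite length, and \eqref{blocks} becomes
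\[
c(M_2)-c(M_1)-c(M_3)\,=\,\ell(D/VD)-\ell(D[V])\;.
\]
This is nonnegative by Lemma \ref{index}. Finally, $D$ embeds into $H^1(\Gamma,M_1\otimes W)$. If $M_1$ is tame, then $D=0$ by Lemma \ref{h90}.
\end{proof}

\subsection{Behavior of $c$ under isogenies}

\begin{thm}\label{isog}
If $M$ and $M'$ are lattices with $M\otimes\Q_p\cong M'\otimes\Q_p$, then $c(M)=c(M')$.
\end{thm}

\begin{proof}
Each of the two lattices embeds into the other with finite index. So it suffices to prove $c(M)\leq c(M')$ for an inclusion $M\subset M'$ of finite index, and we may assume that $S=M'/M$ is a simple $\Z_p[\Gamma]$-module.

The module $S$ is killed by $p$. As $\Gamma_1$ is a normal $p$-subgroup, $S^{\Gamma_1}$ is a nonzero submodule, and so $\Gamma_1$ acts trivially on $S$. Writing $\Z_p[\Gamma/\Gamma_1]=\Z_p[x]/(x^n-1)$, we thus have $S\cong\F_p[x]/(\bar q)$ for a monic factor $\bar q$ of $x^n-1$. By Hensel's lemma, $\bar q$ lifts to a monic factor $q$ of $x^n-1$ over $\Z_p$. Then $N=\Z_p[x]/(q)$ is a tame lattice with $N/pN\cong S$.

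The lattice $X=M'\times_SN$ sits in two exact sequences
\[
0\to M\to X\to N\to0\qquad\text{and}\qquad0\to pN\to X\to M'\to0\;.
\]
Since $pN\cong N$ is tame, Proposition \ref{super} gives
\[
c(M)+c(N)\,\leq\,c(X)\,=\,c(N)+c(M')\;.\qedhere
\]
\end{proof}

\begin{remark}
The perfectness of $\kappa$ enters this section through the bijectivity of $\sigma$, which allows us to compare lengths along $V$. For imperfect residue fields, isogeny invariance fails, cf.\ \cite{OS}.
\end{remark}

\section{Proof of the formula}\label{formulasec}

Theorem \ref{main} asserts that $c_K(M)=b_K(M)$ for every lattice $M$. By Lemma \ref{lattice} (ii) and \eqref{bformula}, we may assume that $L/K$ is totally ramified. The two remaining steps are adapted from \cite[\S 6]{CK}.

\subsection{Reduction to tame lattices}

Every representation of $\Gamma$ over $\Q_p$ contains a stable lattice. By Theorem \ref{isog}, the difference $c_K-b_K$ thus defines a linear form on $R(\Gamma)\otimes_\Z\Q$, where $R(\Gamma)$ is the Grothendieck group of these representations. By Propositions \ref{bind} and \ref{cind},
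\[
(c_K-b_K)(\Ind_H^\Gamma N)\,=\,(c_E-b_E)(N)\;,\qquad E=L^H\;.
\]
The wild inertia group of $L/E$ is $H\cap\Gamma_1$. The following lemma therefore reduces us to tame lattices, over varying base fields.

\begin{lem}
The space $R(\Gamma)\otimes_\Z\Q$ is spanned by the classes of the $\Ind_H^\Gamma Y$, where $H\subseteq\Gamma$ is a subgroup and $Y$ is a representation of $H$ over $\Q_p$ that is trivial on $H\cap\Gamma_1$.
\end{lem}

\begin{proof}
By Artin's theorem \cite[Thm.\ 26]{SeLR}, it is spanned by the representations induced from irreducible $\Q_p$-representations $U$ of cyclic subgroups $H$. Write $H=H'\times H''$, with $H''$ the Sylow $p$-subgroup. The algebra $\Q_p[H']$ is a product of unramified extensions $Y$ of $\Q_p$, and $\Q_p[H'']$ is the product of the totally ramified extensions $\Q_p(\mu_{p^i})$ with $p^i\leq|H''|$. Each $Y\otimes\Q_p(\mu_{p^i})$ is therefore a field, and $U$ is one of these fields.

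Let $H^{(i)}\subseteq H$ be the subgroup of index $p^i$, acting on $Y$ through its projection to $H'$. The $p$-group $H^{(i)}\cap\Gamma_1$ acts trivially, and
\[
\Ind_{H^{(i)}}^HY\,=\,Y\otimes\Q_p[H/H^{(i)}]\,=\,\bigoplus_{j=0}^iY\otimes\Q_p(\mu_{p^j})\;.
\]
Hence $[U]=[\Ind_{H^{(i)}}^HY]-[\Ind_{H^{(i-1)}}^HY]$, where the second term is omitted if $i=0$. Inducing to $\Gamma$ proves the lemma.
\end{proof}

\subsection{The tame case}

Let $M$ be tame, and put $E=L^{\Gamma_1}$. Then
\[
(M\otimes\Lambda)^\Gamma=\bigl(M\otimes(1+t\cO_E[[t]])\bigr)^{\Gamma/\Gamma_1}\;.
\]
Taking invariants under $\Gamma/\Gamma_1$ is exact on $\Z_p[\Gamma/\Gamma_1]$-modules, so $\Lie_K(M)=(M\otimes\cO_E)^\Gamma$.

Since $E/K$ is totally and tamely ramified of degree $n$, we can choose its uniformizer $\varpi$ with $\varpi^n\in K$, cf.\ \cite[II, \S 5, Prop.\ 12]{La}. Then $\cO_E=\bigoplus_{r=0}^{n-1}\cO_K\varpi^r$, and $\Gamma$ acts on the $r$-th summand through $\Psi^r$. We also have $M\otimes W(\kappa)=\bigoplus_{r=0}^{n-1}M_r$, where $M_r$ is free of rank $m_r$ and $\Gamma$ acts on it through $\Psi^{-r}$. Consequently
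\[
\Lie_K(M)=\bigoplus_{r=0}^{n-1}M_r\otimes_{W(\kappa)}\cO_K\varpi^r\;,
\qquad
c_K(M)=\sum_{r=0}^{n-1}m_r\,\nu_K(\varpi^r)=\sum_{r=0}^{n-1}\frac rn\,m_r\;.
\]
By \eqref{bformula}, this equals $b_K(M)$. Theorem \ref{main} is proved.\qed

\section{Application to algebraic tori and semiabelian varieties}\label{applsec}

Since we have not used $(*)$, we can now deduce it, along with the formula of \cite[\S 7]{CK}. Let $A$ be a semiabelian $K$-variety with potentially ordinary reduction, for instance a torus, and let $A^\NR$ be its N\'eron lft-model. We assume that $\kappa$ is algebraically closed, which does not affect $c(A)$, by \cite[10.1/3]{BLR}. Choose $L$ such that $A_L$ has semiabelian reduction. The formal group of $A_L^\NR$ is then $M\otimes\hat\G_{m,\cO_L}$ for a lattice $M$.

\begin{cor}
We have $c(A)=(\bAr_{L/K}|\chi_{M^\vee})_\Gamma$. In particular, $(*)$ holds for algebraic $K$-tori.
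\end{cor}

\begin{proof}
The map $\cO_K\to\cO_K[[t]]$ is regular, because $\cO_K[t]$ is excellent. By Popescu's theorem \cite[Tag 07GC]{St}, $\cO_K[[t]]$ is a filtered colimit of smooth $\cO_K$-algebras, so the N\'eron mapping property applies to it. The same holds over $L$, and Galois descent gives $A^\NR(\cO_K[[t]])=A_L^\NR(\cO_L[[t]])^\Gamma$. As in Proposition \ref{geom}, we obtain de Shalit's description $\Lie(A^\NR)=\Lie_K(M)$. Hence $c(A)=c_K(M)=b_K(M)$.

If $A$ is a torus, then $M=X_*(A)\otimes_\Z\Z_p$ has a rational character, so $m_r=m_{n-r}$ for $0<r<n$. The first sum in \eqref{bformula} is then $\frac12\rk(M^{\Gamma_1}/M^{\Gamma_0})$. Therefore
\[
b_K(M)=\frac12\sum_{i\geq0}\frac{\rk(M/M^{\Gamma_i})}{[\Gamma_0:\Gamma_i]}\;,
\]
which is half the Artin conductor.
\end{proof}

\end{document}
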